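\documentclass[a4paper]{article}

\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the large deviation principle for spatial averages \\ of stochastic heat and wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

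\begin{document}
\maketitle

\begin{abstract}
Ebina proved that the spatial average over $[0,R]$ of the solution to a one-dimensional stochastic heat or wave equation with bounded diffusion coefficient satisfies a large deviation principle as $R\to\infty$, both at finitely many times and as a continuous path.
We give a short and elementary proof of both results.
The integrals of the solution over two adjacent intervals of length at most $p$ are shown to lie within $O(p^{\gamma})$ of an independent pair in $L^p$, for some $\gamma<1$.
A single subadditive inequality then gives the principle and the convexity of the rate function, directly in path space.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $T>0$, and let $u$ be the random field solution, started from constant initial data, of
\begin{equation}\label{SPDE}
    \cL u(t,x)=\sigma(u(t,x))\dot W(t,x),\quad (t,x)\in[0,T]\times\R,\qquad
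    \cL=\partial_t-\tfrac12\partial_x^2\ \text{ or }\ \cL=\partial_t^2-\partial_x^2,
\end{equation}
where $\dot W$ is a centered Gaussian noise. Our subject is the large deviation principle (LDP), as $R\to\infty$, for
\[
    \frac1R F_R(t)\coloneqq\frac1R\int_0^R\bigl(u(t,x)-\E[u(t,x)]\bigr)\,dx,\qquad t\in[0,T].
\]

In many respects $F_R$ behaves like a sum of $R$ independent terms.
Central limit theorems were obtained in \cite{HNV20,DNZ20}, and laws of large numbers in \cite{CKNP21,NZ20}.
The LDP is due to Ebina \cite{Ebi24}, whose proof is the only one we know of.
Later, Mueller and Pu \cite{MP25} computed the limiting logarithmic Laplace transform for the heat equation with $\sigma(u)=\sqrt u$, a case not covered here.

The proof in \cite{Ebi24} follows the scheme developed for mixing sequences in \cite{BD96} and \cite[Section 6.4]{DZ10}.
Mixing is supplied by a covariance inequality, which rests on the Clark--Ocone formula and on moment bounds for Malliavin derivatives.
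A reverse H\"older inequality, approximate subadditivity and the inverse Varadhan lemma then give the LDP in finite dimensions.
Convexity is proved by a second decoupling argument.
Finally, projective limits and an Orlicz space embedding carry the result to path space.
The purpose of this paper is to replace these steps by one $L^p$ estimate and one subadditive inequality.

\subsection{Settings and main results}

The noise is white in time and has spatial covariance $\Gamma$. Formally, $\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)\Gamma(x-y)$.

\begin{Ass}\label{Ass}
\begin{enumerate}
    \item[(1)] The function $\sigma\colon\R\to\R$ is bounded and Lipschitz.
    \item[(2)] The measure $\Gamma$ is finite, nonnegative and nonnegative definite, and there are $\kappa\in(1,2)$ and $C_0>0$ such that $\Gamma(\{|x|>\ell\})\le C_0e^{-\ell^\kappa}$ for all $\ell\ge1$.
\end{enumerate}
\end{Ass}

\begin{Rem}
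This contains \cite[Assumption 1.1]{Ebi24}.
There $\sigma\in C^1_{\mathrm b}(\R)$, and $\Gamma$ is either $\delta_0$ or a tempered measure whose density is $O(e^{-\rho|x|^\eta})$ at infinity, with $\rho>0$ and $\eta>1$.
In the second case $\Gamma$ is locally finite, hence finite, and (2) holds for every $\kappa\in(1,2\land\eta)$.
\end{Rem}

The process $F_R$ has a continuous modification (Section \ref{sec:moments}), which we always use.
We write $\mu_R$ for the law of $R^{-1}F_R$ on $C([0,T])$.
Given $\bT_k=(t_1,\dots,t_k)\in[0,T]^k$, we put $\bF_R(\bT_k)=(F_R(t_1),\dots,F_R(t_k))$ and write $\mu_R^{\bT_k}$ for the law of $R^{-1}\bF_R(\bT_k)$.
We prove Theorems 1.3 and 1.4 of \cite{Ebi24} in the following form.

\begin{Thm}\label{Thm1}
Let Assumption \ref{Ass} hold, and let $k\in\N$ and $\bT_k\in[0,T]^k$. The limit
\[
    \Lambda^{\bT_k}(\lambda)\coloneqq\lim_{R\to\infty}\frac1R\log\E\bigl[e^{\lambda\cdot\bF_R(\bT_k)}\bigr]
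\]
exists and is finite for all $\lambda\in\R^k$, and $\{\mu_R^{\bT_k}\}_{R>0}$ obeys the LDP with speed $R$ and convex good rate function
\[
    I^{\bT_k}(x)=\sup_{\lambda\in\R^k}\{\lambda\cdot x-\Lambda^{\bT_k}(\lambda)\}.
\]
\end{Thm}

\begin{Thm}\label{Thm2}
Let Assumption \ref{Ass} hold. In $C([0,T])$ with the supremum norm, $\{\mu_R\}_{R>0}$ obeys the LDP with speed $R$ and convex good rate function
\begin{equation}\label{rate}
    I(f)=\sup_{k\in\N}\ \sup_{0\le t_1<\dots<t_k\le T}I^{\bT_k}\bigl(f(t_1),\dots,f(t_k)\bigr).
\end{equation}
\end{Thm}

The proof has two parts.
First, the integrals of $u-\E[u]$ over $[-L,0]$ and $[0,R]$ are within $O(p^\gamma)$ of an independent pair in $L^p$, where $p=L+R$ and $\gamma<1$ (Proposition \ref{Prp:split}).
Second, the functional $X\mapsto-\log\E[e^{-X}]$ is additive on independent variables, and it is Lipschitz in $L^p$ on nonnegative variables with mean $O(p)$ (Lemma \ref{Lem:free}).
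Together these show that $-\log\E[\exp(-M\sup_t|F_R(t)-f(t)|)]$ is approximately subadditive in the pair $(R,f)$.
This gives the existence and the convexity of the rate function at once.

\begin{Rem}[Sources of the ideas]
From \cite{Ebi24} we keep the deterministic bound on quadratic variations, the removal of a layer of width $R^\alpha$ with $\alpha<1$, and the use of subadditivity up to a sublinear error.
The subadditive approach to large deviations goes back to Ruelle and Lanford \cite{Lan73}; see \cite{HKMT22} for a version for nearly additive processes.
Proposition \ref{Prp:split} is in the spirit of the splittable processes that Tsirelson \cite{Tsi16} uses for moderate deviations.
Localizing a solution to gain independence is a method of Conus, Joseph and Khoshnevisan \cite{CJK13}.
Switching off the noise outside a region appears in \cite[Section 9.1]{DG22} and \cite[Lemma 4.1]{LM26}, and the latter uses the same kind of weighted bound as our Lemma \ref{Lem:loc}.
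Cancelling Gaussian correlations by adding a small independent field is a device also used by Muirhead \cite{Mui23}.
Our contribution is to combine these ideas through an $L^p$ estimate whose exponent equals the speed of the LDP.
\end{Rem}

Section \ref{sec:prelim} fixes the framework and states the textbook results we need.
Section \ref{sec:split} proves the splitting estimate.
The LDP for paths is obtained in Section \ref{sec:path}, and Section \ref{sec:fdd} deduces the two theorems from it.

\vspace{2mm}
\noindent\textbf{Notation.}
\begin{itemize}
    \item For $f\in C([0,T])$, we set $|f|_\infty=\sup_t|f(t)|$ and $[f]=\sup_{s\ne t}|f(t)-f(s)|/|t-s|^{1/8}$.
    \item $\norm{X}_p$ is the norm in $L^p(\Omega)$. For a random continuous path $X$ it means $\E[|X|_\infty^p]^{1/p}$.
    \item $|J|$ is the length of an interval $J$, and $\norm{\nu}$ is the total variation of a signed measure $\nu$. Fourier transforms are $\widehat\nu(\xi)=\int e^{-i\xi x}\nu(dx)$.
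    \item $C$ denotes constants that depend only on $T$, $\sigma$, $\Gamma$, $\kappa$ and $C_0$. In particular, they never depend on $p$, $\ell$, $L$ or $R$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Stochastic heat and wave equations}

Let $\nu$ be a finite symmetric signed measure on $\R$ with $\widehat\nu\ge0$.
A \emph{noise with covariance $\nu$} is a centered Gaussian family $\{W(\varphi):\varphi\in L^2([0,T]\times\R)\}$ with
\[
    \E[W(\varphi)W(\psi)]=\int_0^T\langle\varphi(s),\nu*\psi(s)\rangle_{L^2(\R)}\,ds.
\]
For predictable $h\in L^2(\Omega\times[0,T]\times\R)$, we also write $W(h)=\iint h(s,y)W(ds,dy)$ for the stochastic integral \cite{Wal86,DQ11}.
It is the terminal value of a continuous martingale with total quadratic variation $\int_0^T\langle h(s),\nu*h(s)\rangle\,ds$, which is at most $\norm{\nu}\iint h^2$ by Young's inequality. Hence
\begin{equation}\label{iso}
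    \E[W(h)^2]\le\norm{\nu}\,\E\Bigl[\iint h^2\Bigr].
\end{equation}
If $\iint h^2\le H$ almost surely for a constant $H$, the exponential supermartingale gives the first of the sub-Gaussian bounds
\begin{equation}\label{subG}
    \E[e^{\theta W(h)}]\le e^{\theta^2\norm{\nu}H/2}\quad(\theta\in\R),\qquad
    \norm{W(h)}_p\le C\sqrt{p\norm{\nu}H}\quad(p\ge1),
\end{equation}
and the second is a standard consequence of the first.

Let $q_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$.
For $t>0$, the fundamental solution of $\cL$ is $G(t,x)=q_t(x)$ in the heat case and $G(t,x)=\frac12\ind_{\{|x|<t\}}$ in the wave case. We put $G(t,\cdot)=0$ for $t\le0$.
In both cases
\begin{equation}\label{kernel}
    G(t,x)^2\le Ct^{-1/2}q_t(x),\qquad 0<t\le T.
\end{equation}
For the wave kernel this holds because $t^{-1/2}q_t(x)\ge(2\pi)^{-1/2}T^{-1}e^{-T/2}$ when $|x|<t\le T$.

The initial data contribute the deterministic function $\cI(t)=u(0,0)$ in the heat case and $\cI(t)=u(0,0)+t\,\partial_tu(0,0)$ in the wave case.
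For a noise $W$ and an interval $A\subset\R$, consider
\begin{equation}\label{mild}
    v(t,x)=\cI(t)+\int_0^t\int_AG(t-s,x-y)\sigma(v(s,y))\,W(ds,dy).
\end{equation}
By \eqref{iso} and \eqref{kernel}, the right-hand side is a contraction for the norm $\sup_{t,x}e^{-\beta t}\norm{v(t,x)}_2$ when $\beta$ is large.
So the usual Picard iteration \cite{Wal86,Dal99} yields a unique predictable solution, which is bounded and continuous in $L^2(\Omega)$.
Like each Picard iterate, the solution is measurable with respect to the restriction of $W$ to $[0,T]\times A$.

The solution $u$ of \eqref{SPDE} is the case $A=\R$, $\nu=\Gamma$, and $\E[u(t,x)]=\cI(t)$.
A spatial translate of $u$ solves the same equation with the translated noise, so it has the same law as $u$ (cf.\ \cite[Lemma 18]{Dal99}).
Therefore, for a bounded interval $J$, the law of the process
\[
    F_J(t)\coloneqq\int_J\bigl(u(t,x)-\cI(t)\bigr)\,dx
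\]
depends only on $|J|$. Note that $F_R=F_{[0,R]}$.

We use Kolmogorov's continuity criterion with a constant that does not depend on $p$.

\begin{Lem}\label{Lem:Kol}
Let $p\ge8$, and let $Z$ be a process on $[0,T]$ with $Z(0)=0$ and $\norm{Z(t)-Z(s)}_p\le K|t-s|^{1/3}$ for all $s,t$.
Then $Z$ has a continuous modification, and $\norm{Z}_p+\norm{[Z]}_p\le CK$.
\end{Lem}

\begin{proof}
Let $\Delta_n$ be the largest of the $2^n$ absolute increments of $Z$ along the grid of mesh $2^{-n}T$. Then $\norm{\Delta_n}_p\le2^{n/p}K(2^{-n}T)^{1/3}$.
Dyadic chaining, as in \cite[Theorem I.2.1]{RY99}, bounds the $\frac18$-H\"older seminorm of $Z$ on the union of the grids by $C\sum_{n\ge0}2^{n/8}\Delta_n$.
The $L^p$ norm of this sum is at most $CK\sum_n2^{n(1/8+1/8-1/3)}\le CK$.
Extend $Z$ by continuity, and use $|Z|_\infty\le T^{1/8}[Z]$.
\end{proof}

\subsection{Tools from large deviation theory}

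We follow the terminology of \cite{DZ10}. All LDPs have speed $R$, and $B(x,\delta)$ denotes an open ball.

\begin{Prp}\label{Prp:DZ}
Let $\{Q_R\}_{R>0}$ be Borel probability measures on a Polish space $E$.
\begin{enumerate}
    \item[\textup{(i)}] \textup{\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ10}} Suppose that $\{Q_R\}$ is exponentially tight and that, for every $x\in E$,
    \[
        \lim_{\delta\downarrow0}\liminf_{R\to\infty}\frac1R\log Q_R(B(x,\delta))
        =\lim_{\delta\downarrow0}\limsup_{R\to\infty}\frac1R\log Q_R(B(x,\delta))=-I(x).
    \]
    Then $\{Q_R\}$ obeys the LDP with good rate function $I$.
    \item[\textup{(ii)}] \textup{\cite[Theorem 4.2.1]{DZ10}} If $\{Q_R\}$ obeys the LDP with good rate function $I$ and $\pi\colon E\to\R^k$ is continuous, then $\{Q_R\circ\pi^{-1}\}$ obeys the LDP with good rate function $y\mapsto\inf\{I(x):\pi(x)=y\}$.
    \item[\textup{(iii)}] \textup{\cite[Theorem 4.5.10]{DZ10}} Let $E=\R^k$, and let $\{Q_R\}$ obey the LDP with a convex good rate function $I$.
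    If $\Lambda(\lambda)\coloneqq\limsup_{R\to\infty}\frac1R\log\int e^{R\lambda\cdot x}Q_R(dx)<\infty$ for all $\lambda$, then each $\Lambda(\lambda)$ is a finite limit, and $I(x)=\sup_\lambda\{\lambda\cdot x-\Lambda(\lambda)\}$.
\end{enumerate}
\end{Prp}

The next lemma is a special case of the subadditivity theorems of de Bruijn and Erd\H{o}s \cite{dBE52} and Hammersley \cite{Ham62}. We include its short proof.

\begin{Lem}\label{Lem:sub}
Let $\gamma\in(0,1)$ and $K>0$. Suppose that $a\colon[4,\infty)\to[0,\infty)$ is bounded on bounded sets and that $a(L+R)\le a(L)+a(R)+K(L+R)^\gamma$ for all $L,R\ge4$.
Then $a(R)/R$ has a finite limit as $R\to\infty$.
\end{Lem}

\begin{proof}
Put $\theta=(3/2)^{1-\gamma}>1$ and $K'=K/(\theta-1)$.
Every integer $n\ge2$ is a sum of two positive integers $n_1,n_2\le2n/3$, and then $n_1^\gamma+n_2^\gamma\ge n(2n/3)^{\gamma-1}=\theta n^\gamma$.
By induction on $n$, it follows that
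\[
    a(nL)\le na(L)+K'L^\gamma(n-n^\gamma),\qquad n\ge1,\ L\ge4.
\]
Writing $R=nL+r$ with $r\in[L,2L)$, we get $\limsup_{R\to\infty}a(R)/R\le a(L)/L+K'L^{\gamma-1}$. Now take $\liminf_{L\to\infty}$.
\end{proof}

\section{The splitting estimate}\label{sec:split}

Assumption \ref{Ass} is in force from now on, and the heat and wave equations are treated together.

\subsection{Moment bounds}\label{sec:moments}

We begin with the familiar bound on time increments (cf.\ \cite[Proposition 4.1]{HNV20} and \cite[Lemma 5.1]{Ebi24}).

\begin{Lem}\label{Lem:inc}
Let $v$ solve \eqref{mild} for a noise with covariance $\nu$, let $J$ be a bounded interval, and set $Z(t)=\int_J(v(t,x)-\cI(t))\,dx$. Then
\[
    \norm{Z(t)-Z(s)}_p\le C\sqrt{p\,\norm{\nu}\,|J|\,|t-s|},\qquad p\ge1,\quad s,t\in[0,T].
\]
\end{Lem}

\begin{proof}
By the stochastic Fubini theorem, $Z(t)=W(\varphi_t\ind_A\sigma(v))$, where $\varphi_t(r,y)=(G(t-r,\cdot)*\ind_J)(y)$.
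For fixed $\xi$, the function $r\mapsto\widehat G(r,\xi)$ vanishes for $r\le0$, and it equals $e^{-r\xi^2/2}$ or $\sin(r\xi)/\xi$ for $r>0$.
Its total variation on $(-\infty,T]$ is thus at most $c\coloneqq2\lor T$.
Hence $|\widehat G(t-r,\xi)-\widehat G(s-r,\xi)|$ is at most $c$, and its integral over $r\in[0,T]$ is at most $c|t-s|$.
Plancherel's theorem gives
\begin{equation}\label{phi}
    \iint|\varphi_t-\varphi_s|^2\le c^2|J|\,|t-s|.
\end{equation}
Since $\sigma$ is bounded, \eqref{subG} completes the proof.
\end{proof}

By Lemma \ref{Lem:Kol}, all these processes $Z$ have continuous modifications, which we use throughout. In particular,
\begin{equation}\label{mom}
    \norm{F_J}_p+\norm{[F_J]}_p\le C\sqrt{p|J|},\qquad p\ge8.
\end{equation}

\subsection{Localization}

\begin{Lem}\label{Lem:loc}
Let $\ell\ge1$. On an extension of the probability space there is a noise $\widetilde W$, whose covariance has total variation at most $C$, with the following property.
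The solutions $v_-$ and $v_+$ of \eqref{mild} driven by $\widetilde W$, with $A=(-\infty,-\ell)$ and $A=(\ell,\infty)$ respectively, are independent, and
\[
    \E\bigl[|u(t,x)-v_\pm(t,x)|^2\bigr]\le Ce^{-\ell^\kappa}\qquad\text{for }t\in[0,T]\text{ and }\pm x\ge2\ell.
\]
\end{Lem}

\begin{proof}
Let $\varepsilon=C_0e^{-\ell^\kappa}$, and let $\Gamma_\ell$ be the restriction of $\Gamma$ to $\{|x|>\ell\}$, so that $\norm{\Gamma_\ell}\le\varepsilon$.
The symmetric signed measure $\nu=\varepsilon\delta_0-\Gamma_\ell$ satisfies $\widehat\nu\ge0$ and $\norm{\nu}\le2\varepsilon$.
Take a noise $V$ with covariance $\nu$, independent of $W$, and work in the filtration generated by both noises.
The noise $\widetilde W=W+V$ has covariance $\Gamma-\Gamma_\ell+\varepsilon\delta_0$, which is supported in $[-\ell,\ell]$ and has mass at most $\norm{\Gamma}+C_0$.
The restrictions of $\widetilde W$ to $\{y<-\ell\}$ and $\{y>\ell\}$ are therefore uncorrelated, hence independent. So $v_-$ and $v_+$ are independent.

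By symmetry it suffices to treat $v=v_+$. We have
\begin{align*}
    u(t,x)-v(t,x)
    &=\int_0^t\int_\R G(t-s,x-y)\bigl[\sigma(u(s,y))-\ind_{\{y>\ell\}}\sigma(v(s,y))\bigr]W(ds,dy)\\
    &\quad-\int_0^t\int_\R G(t-s,x-y)\ind_{\{y>\ell\}}\sigma(v(s,y))\,V(ds,dy).
\end{align*}
By \eqref{iso} and \eqref{kernel}, the bounded function $m(t,x)=\E[|u(t,x)-v(t,x)|^2]$ satisfies
\begin{equation}\label{gron}
    m(t,x)\le C_1\int_0^t\int_\R\frac{q_{t-s}(x-y)}{\sqrt{t-s}}\bigl[m(s,y)+\ind_{\{y\le\ell\}}+\varepsilon\bigr]\,dy\,ds,
\end{equation}
where $C_1>0$ does not depend on $\ell$. We compare $m$ with
\[
    w(t,x)=\varepsilon+\exp\bigl(-b(x-\ell)+b^2t/2\bigr),\qquad b=\ell/T.
\]
This function satisfies $q_{t-s}*w(s,\cdot)=w(t,\cdot)$ and $w(s,y)\ge\ind_{\{y\le\ell\}}+\varepsilon$.
Let $\beta=4\pi C_1^2$ and $S=\sup_{t,x}e^{-\beta t}m(t,x)/w(t,x)$, which is finite because $w\ge\varepsilon>0$.
The bracket in \eqref{gron} is at most $(S+1)e^{\beta s}w(s,y)$, so
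\[
    S\le C_1(S+1)\int_0^\infty r^{-1/2}e^{-\beta r}\,dr=\frac{S+1}2 .
\]
Thus $S\le1$. For $x\ge2\ell$ this gives $m(t,x)\le e^{\beta T}(\varepsilon+e^{-\ell^2/(2T)})\le Ce^{-\ell^\kappa}$, since $\kappa<2$.
\end{proof}

\subsection{Splitting two adjacent integrals}

Set $\alpha=\frac12(1+\frac1\kappa)$ and $\gamma=\frac12(1+\alpha)$. All that matters is that $\alpha\kappa>1$ and $\gamma<1$.

\begin{Prp}\label{Prp:split}
Let $p\ge8$ and $0<L,R\le p$. On an extension of the probability space there are independent random continuous paths $Y_-$ and $Y_+$ such that
\[
    \norm{F_{[-L,0]}-Y_-}_p+\norm{F_{[0,R]}-Y_+}_p\le Cp^\gamma .
\]
\end{Prp}

\begin{proof}
Apply Lemma \ref{Lem:loc} with $\ell=p^\alpha$.
Let $J_-=[-L,0]\cap(-\infty,-2\ell]$ and $J_+=[0,R]\cap[2\ell,\infty)$, which may be empty, and set
\[
    Y_\pm(t)=\int_{J_\pm}\bigl(v_\pm(t,x)-\cI(t)\bigr)\,dx.
\]
These paths are independent. We estimate the second term; the first is identical.
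Write
\[
    F_{[0,R]}-Y_+=F_{[0,R]\setminus J_+}+D,\qquad D=F_{J_+}-Y_+.
\]
The interval $[0,R]\setminus J_+$ has length at most $2\ell$, so $\norm{F_{[0,R]\setminus J_+}}_p\le C\sqrt{p\ell}=Cp^\gamma$ by \eqref{mom}.

Let $X=D(t)-D(s)$. Since $|J_+|\le p$, Lemma \ref{Lem:loc} and Lemma \ref{Lem:inc} (applied to $u$ and to $v_+$) give, respectively,
\[
    \norm{X}_2\le Cp\,e^{-\ell^\kappa/2}\qquad\text{and}\qquad\norm{X}_{2p}\le Cp\,|t-s|^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\E[|X|^p]\le\norm{X}_2\norm{X}_{2p-2}^{p-1}\le\norm{X}_2\norm{X}_{2p}^{p-1}$. Hence
\[
    \norm{X}_p\le Cp\exp\bigl(-\tfrac12p^{\alpha\kappa-1}\bigr)\,|t-s|^{\frac{p-1}{2p}}\le C|t-s|^{1/3},
\]
where we used $\alpha\kappa>1$ and $\frac13\le\frac{p-1}{2p}\le\frac12$.
Lemma \ref{Lem:Kol} now gives $\norm{D}_p\le C$.
\end{proof}

\section{Sample path LDP}\label{sec:path}

\subsection{Exponential tightness}\label{sec:tight}

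For $r>0$, the set $\mathcal K_r=\{f\in C([0,T]):f(0)=0,\ [f]\le r\}$ is compact by the Arzel\`a--Ascoli theorem.
Markov's inequality and \eqref{mom} with $p=R\ge8$ give
\[
    \mu_R(\mathcal K_r^c)=P([F_R]>rR)\le(C/r)^R.
\]
So $\{\mu_R\}_{R>0}$ is exponentially tight.

\subsection{Existence and convexity of the limit}

For an integrable random variable $X\ge0$, let
\[
    \cE(X)=-\log\E[e^{-X}].
\]
This functional is monotone and additive on independent variables, and $0\le\cE(X)\le\E[X]$ by Jensen's inequality.
It is also Lipschitz in the following sense.

\begin{Lem}\label{Lem:free}
Let $p\ge1$, and let $X,Y\ge0$ satisfy $\E[X],\E[Y]\le Kp$. Then $|\cE(X)-\cE(Y)|\le e^K\norm{X-Y}_p$.
\end{Lem}

\begin{proof}
The probability measure $dP'=e^{\cE(X)-X}dP$ has density at most $e^{Kp}$. Writing $\E'$ for its expectation, Jensen's inequality gives
\[
    \cE(Y)-\cE(X)=-\log\E'[e^{X-Y}]\le\E'[Y-X]\le\E'[|Y-X|^p]^{1/p}\le e^K\norm{X-Y}_p .
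\]
Now exchange $X$ and $Y$.
\end{proof}

For $M>0$ and $f\in C([0,T])$, define
\[
    a^M_R(f)=\cE\bigl(M|F_R-Rf|_\infty\bigr).
\]

\begin{Prp}\label{Prp:limit}
For each $M>0$, the limit $I_M(f)=\lim_{R\to\infty}a_R^M(f)/R$ exists in $[0,\infty)$ for all $f\in C([0,T])$, and $I_M$ is convex.
\end{Prp}

\begin{proof}
Fix $f,g\in C([0,T])$. In this proof, $K$ denotes constants that may also depend on $M$, $f$ and $g$.
We claim that
\begin{equation}\label{subadd}
    a^M_{L+R}\Bigl(\frac{Lf+Rg}{L+R}\Bigr)\le a^M_L(f)+a^M_R(g)+K(L+R)^\gamma,\qquad L,R\ge4.
\end{equation}
Take $Y_\pm$ from Proposition \ref{Prp:split} with $p=L+R$, and put
\begin{align*}
    X_-&=M|F_{[-L,0]}-Lf|_\infty, & X_+&=M|F_{[0,R]}-Rg|_\infty,\\
    X_-'&=M|Y_--Lf|_\infty, & X_+'&=M|Y_+-Rg|_\infty.
\end{align*}
Then $\norm{X_\pm-X_\pm'}_p\le Kp^\gamma$. By this and \eqref{mom} with exponent $8$, all four variables have mean at most $Kp$.
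The path $F_{L+R}$ has the same law as $F_{[-L,0]}+F_{[0,R]}$, so the triangle inequality bounds the left-hand side of \eqref{subadd} by $\cE(X_-+X_+)$.
Lemma \ref{Lem:free}, the independence of $X_-'$ and $X_+'$, and Lemma \ref{Lem:free} again give
\[
    \cE(X_-+X_+)\le\cE(X_-'+X_+')+Kp^\gamma=\cE(X_-')+\cE(X_+')+Kp^\gamma\le\cE(X_-)+\cE(X_+)+Kp^\gamma .
\]
Since $\cE(X_-)=a^M_L(f)$ and $\cE(X_+)=a^M_R(g)$, this proves \eqref{subadd}.

By \eqref{mom}, we have $0\le a^M_R(f)\le KR$ for $R\ge4$.
So \eqref{subadd} with $g=f$ and Lemma \ref{Lem:sub} show that the limit exists.
For $\theta\in(0,1)$, take $L=\theta N$ and $R=(1-\theta)N$ in \eqref{subadd}, divide by $N$, and let $N\to\infty$.
This gives $I_M(\theta f+(1-\theta)g)\le\theta I_M(f)+(1-\theta)I_M(g)$.
\end{proof}

\subsection{The large deviation bounds}

\begin{Prp}\label{Prp:LDP}
The family $\{\mu_R\}_{R>0}$ obeys the LDP in $C([0,T])$ with the convex good rate function $I\coloneqq\sup_{M>0}I_M$.
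\end{Prp}

\begin{proof}
As a supremum of convex functions, $I$ is convex.
Fix $f$, and let $\underline s(\delta)$ and $\overline s(\delta)$ be the lower and upper limits of $R^{-1}\log\mu_R(B(f,\delta))$ as $R\to\infty$.
Splitting the expectation according to whether $|F_R-Rf|_\infty<R\delta$, we get
\[
    e^{-MR\delta}\mu_R(B(f,\delta))\le e^{-a^M_R(f)}\le\mu_R(B(f,\delta))+e^{-MR\delta}.
\]
Hence
\[
    \overline s(\delta)\le M\delta-I_M(f)\qquad\text{and}\qquad-I(f)\le-I_M(f)\le\max\{\underline s(\delta),-M\delta\}.
\]
In the first inequality, let $\delta\downarrow0$ and then $M\to\infty$. In the second, let $M\to\infty$. This yields
\[
    -I(f)\le\lim_{\delta\downarrow0}\underline s(\delta)\le\lim_{\delta\downarrow0}\overline s(\delta)\le-I(f).
\]
By Section \ref{sec:tight}, Proposition \ref{Prp:DZ}(i) applies.
\end{proof}

\section{LDP for the finite-dimensional distributions}\label{sec:fdd}

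Throughout this section, $I$ is the rate function of Proposition \ref{Prp:LDP}.

\begin{proof}[Proof of Theorem \ref{Thm1}]
The map $\pi(g)=(g(t_1),\dots,g(t_k))$ is continuous and linear.
By Proposition \ref{Prp:DZ}(ii), $\{\mu_R^{\bT_k}\}_{R>0}$ obeys the LDP with the good rate function
\begin{equation}\label{contr}
    I^{\bT_k}(x)=\inf\{I(g):\pi(g)=x\},
\end{equation}
which is convex because $I$ is.
In the notation of the proof of Lemma \ref{Lem:inc}, with $J=[0,R]$, we have $\lambda\cdot\bF_R(\bT_k)=W(\sigma(u)\sum_i\lambda_i\varphi_{t_i})$.
Since $\varphi_0=0$, the bounds \eqref{phi} and \eqref{subG} give $\E[e^{\lambda\cdot\bF_R(\bT_k)}]\le e^{Ck|\lambda|^2R}$.
Proposition \ref{Prp:DZ}(iii) now shows that $\Lambda^{\bT_k}$ exists and is finite, and that $I^{\bT_k}$ is its Fenchel--Legendre transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By Proposition \ref{Prp:LDP}, it only remains to check \eqref{rate}.
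Let $c$ be its right-hand side. Then $c\le I(f)$ by \eqref{contr}.
For the converse, suppose that $c<\infty$. For each nonempty finite set $S\subset[0,T]$, the set
\[
    \mathcal C_S=\{g\in C([0,T]):I(g)\le c,\ g=f\text{ on }S\}
\]
is compact. It is also nonempty, because $I$ is good and so a finite infimum in \eqref{contr} is attained.
Since $\mathcal C_S\cap\mathcal C_{S'}=\mathcal C_{S\cup S'}$, all these sets have a common point, and this point can only be $f$. Thus $I(f)\le c$.
\end{proof}

\end{document}
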